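\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[An Explicit Plurisubharmonic Exhaustion Function]{An Explicit Bounded Plurisubharmonic Exhaustion Function for Lipschitz Pseudoconvex Domains in $\mathbb{CP}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Diederich and Fornaess \cite{DiFo77} showed that a relatively compact $C^2$ pseudoconvex domain in a Stein manifold has a bounded strictly plurisubharmonic exhaustion function $-(-\rho)^\eta$, with $\rho$ a defining function and $0<\eta<1$. They obtain $\rho$ by multiplying $-\delta$, where $\delta$ is the distance to the boundary, by an exponential weight (see also Range \cite{Ran81}). For pseudoconvex domains in $\mathbb{CP}^n$, Takeuchi \cite{Tak64} proved that $-\log\delta$ is strictly plurisubharmonic. Ohsawa and Sibony \cite{OhSi98} deduced that no weight is needed there if the boundary is $C^2$.

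The study of rougher boundaries in $\mathbb{C}^n$ goes back to Kerzman and Rosay \cite{KeRo81}, who treated $C^1$ domains by composing $-\log\delta$ with small inward translations. Demailly \cite{Dem87} extended their method to Lipschitz domains, and Harrington \cite{Har08} obtained a positive exponent $\eta$ on such domains. Chen \cite{Che21} later gave a quick proof of a weaker form of this last result, together with the existence of bounded plurisubharmonic exhaustion functions on H\"older domains. Continuous boundaries are treated in \cite{WaYa26} and \cite{Harz26}. These results all concern bounded domains in $\mathbb{C}^n$.

Our purpose is to give a short proof of the projective Lipschitz case, which is Theorem 1.1 of \cite{Har17}.

\begin{thm}[Harrington]
\label{thm:main}
  Let $\omega$ be the Fubini-Study form. Every pseudoconvex domain $\Omega\subset\mathbb{CP}^n$ with Lipschitz boundary has a Lipschitz defining function $\rho$ such that, for some $0<\eta<1$ and $C>0$,
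  \[
    i\ddbar(-(-\rho)^\eta)\geq C(-\rho)^\eta\omega
  \]
  as currents on $\Omega$.
\end{thm}

We will show that on $\Omega$ one may take
\begin{equation}
\label{eq:formula}
  \rho=-\delta e^{-\eps\psi},\qquad
  \psi=\sum_{j=1}^N\chi_j^2\int_0^{T_j}\frac{\delta\cdot(\delta+t)}{(\delta\circ\phi^j_t)^3}\,dt,
\end{equation}
for any sufficiently small $\eps>0$. Here the $\chi_j$ are cutoff functions in finitely many charts covering $\partial\Omega$, and $\phi^j_t$ is the inward translation by $t$ in the $j$th chart. Beyond standard facts about Lipschitz functions and currents, the proof uses only Takeuchi's Theorem, which is also assumed in \cite{Har17}.

Harrington shows by example in \cite{Har17} that $\rho=-\delta$ can fail for every exponent. Formula \eqref{eq:formula} shows that an arbitrarily small correction is enough.

\begin{prop}
\label{prop:close}
  Theorem \ref{thm:main} holds for every sufficiently small $\eta>0$ with a function $\rho$ satisfying $\abs{\rho+\delta}\leq M\eta\delta$ and $\abs{\nabla(\rho+\delta)}\leq M\eta$ almost everywhere on $\Omega$, where $M$ depends only on $\Omega$.
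\end{prop}

The obstacle identified in \cite{Har17} is patching. Cutoff functions produce errors that may exceed the fixed amount of positivity in Takeuchi's Theorem. Harrington therefore attaches a flow of isometries and an invariant K\"ahler potential to each boundary point, controls their dependence on that point, and takes two successive suprema, each of which must be shown to be attained in the interior.

We avoid these steps by not asking the local pieces to be plurisubharmonic. With $u=-\log\delta$, all we need from the hessian of the bounded function $\psi$ is
\[
  i\ddbar\psi\geq c\,(i\partial u\wedge\dbar u+i\partial\psi\wedge\dbar\psi)-C\,i\ddbar u
\]
for some $c,C>0$. Local inequalities of this kind can simply be added. The cutoff errors only enlarge $C$, and the size of $C$ does not matter, because we pass to $u+\eps\psi$ with $\eps$ chosen afterwards.

Several ingredients come from earlier work. The translations are those of Kerzman and Rosay, the comparison of $\delta\circ\phi^j_t$ with $\delta+t$ is as in Demailly's paper, and the shape $-\delta e^{-\eps\psi}$ is that of Diederich and Fornaess. Both \cite{Har08} and \cite{Har17} use translations at all scales to obtain a positive exponent. Building a bounded weight by exponentiating, cutting off, and summing over scales is familiar from Catlin's work \cite{Cat87}, and our intermediate estimate \eqref{eq:self_bounded} is a self-bounded gradient condition in the sense of McNeal \cite{McN02}. What we add is the weight \eqref{eq:formula} and the inequality above.

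Section \ref{sec:notation} fixes the notation, and Section \ref{sec:computations} records two rules of differentiation. Section \ref{sec:lipschitz} contains the one geometric fact that we need. In Section \ref{sec:proof} we estimate $\psi$ and prove Theorem \ref{thm:main} and Proposition \ref{prop:close}.

\section{Notation and Definitions}
\label{sec:notation}

Distances and gradients refer to the Fubini-Study metric. Throughout, $\Omega\subset\mathbb{CP}^n$ is a domain with nonempty boundary, and $\delta(z)=\dist(z,\partial\Omega)$. The function $\delta$ is $1$-Lipschitz and decreases at unit rate along a shortest geodesic to $\partial\Omega$. Hence $\abs{\nabla\delta}=1$ almost everywhere off $\partial\Omega$.

The boundary is \emph{Lipschitz} if each $p\in\partial\Omega$ is the center of a holomorphic coordinate ball $B$ in which
\begin{equation}
\label{eq:graph}
  \Omega\cap B=\set{z\in B:r(z)>0},\qquad r(z)=\varphi(z',\re z_n)-\im z_n,
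\end{equation}
with $\varphi$ Lipschitz and $z'=(z_1,\ldots,z_{n-1})$. Then $\partial\Omega\cap B=\set{z\in B:r(z)=0}$, and $\partial\Omega$ has measure zero. A \emph{Lipschitz defining function} is a Lipschitz function $\rho:\mathbb{CP}^n\rightarrow\mathbb{R}$ such that $\Omega=\set{\rho<0}$ and $\abs{\nabla\rho}$ lies between two positive constants almost everywhere.

For a $(1,0)$-form $\theta$ we write
\[
  Q(\theta)=i\theta\wedge\bar\theta.
\]
This corresponds to the hermitian form $X\mapsto\abs{\theta(X)}^2$, so $Q(\theta)\geq0$ and
\begin{equation}
\label{eq:sum}
  Q(\theta_1+\cdots+\theta_N)\leq N\big(Q(\theta_1)+\cdots+Q(\theta_N)\big).
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to line but do not depend on the point $z$ or the parameter $t$. We write $f\approx g$ for $cg\leq f\leq Cg$. Estimates on gradients hold almost everywhere, and estimates on complex hessians hold as currents.

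\section{Hessian Computations}
\label{sec:computations}

Call a real function $f$ on an open set \emph{admissible} if it is locally Lipschitz and the coefficients of $i\ddbar f$ are measures. Admissible functions form a real vector space, which contains every locally Lipschitz plurisubharmonic function. We may compute with them as if they were smooth.

\begin{lem}
\label{lem:calculus}
  Let $f$ be admissible.
  \begin{enumerate}
    \item If $g:\mathbb{R}\rightarrow\mathbb{R}$ is smooth, then $g(f)$ is admissible and
    \begin{equation}
    \label{eq:chain}
      i\ddbar g(f)=g'(f)\,i\ddbar f+g''(f)\,Q(\partial f).
    \end{equation}
    \item If $\chi$ is smooth and real and $\theta=\chi\partial f+2\partial\chi$, then $\partial(\chi^2e^f)=\chi e^f\theta$ and
    \begin{equation}
    \label{eq:cutoff}
      i\ddbar(\chi^2e^f)=e^f\left(Q(\theta)+\chi^2\,i\ddbar f+2\chi\,i\ddbar\chi-2Q(\partial\chi)\right).
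    \end{equation}
  \end{enumerate}
\end{lem}

\begin{proof}
  First derivatives of locally Lipschitz functions obey the usual rules. Moreover, for every locally Lipschitz $h$ we have
  \[
    \partial(h\,\dbar f)=\partial h\wedge\dbar f+h\,\ddbar f.
  \]
  Indeed, this holds for smooth $h$, and mollifications of $h$ converge locally uniformly while their gradients converge in $L^1_{\mathrm{loc}}$. Taking $h=g'(f)$ proves (1). For (2), the product rule and \eqref{eq:chain} give
  \begin{multline*}
    e^{-f}\,i\ddbar(\chi^2e^f)=\chi^2Q(\partial f)+2\chi\,(i\partial\chi\wedge\dbar f+i\partial f\wedge\dbar\chi)+2Q(\partial\chi)\\
    +\chi^2\,i\ddbar f+2\chi\,i\ddbar\chi.
  \end{multline*}
  The first three terms on the right add up to $Q(\theta)-2Q(\partial\chi)$.
\end{proof}

\section{Lipschitz Boundaries}
\label{sec:lipschitz}

In the coordinates of \eqref{eq:graph}, let $\phi_t(z)=(z',z_n-it)$ and $\delta_t=\delta\circ\phi_t$.

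\begin{lem}
\label{lem:translation}
  Suppose that $\partial\Omega$ is Lipschitz and $p\in\partial\Omega$. There are a number $T>0$ and an open neighborhood $V$ of $p$ such that $\delta<T$ on $V$ and, for $0\leq t\leq T$, the holomorphic map $\phi_t$ sends $\Omega\cap V$ into $\Omega$, with
  \begin{equation}
  \label{eq:translation}
    \delta_t\approx\delta+t\quad\text{and}\quad\abs{\nabla\delta_t}\leq C\qquad\text{on }\Omega\cap V.
  \end{equation}
\end{lem}

\begin{proof}
  Shrink $B$ so that the Euclidean and Fubini-Study distances are comparable on it. Let $z\in\Omega$, and let $q$ be a boundary point nearest to $z$. If $z$ is close enough to $p$, then $q$ and $(z',z_n+ir(z))$ both lie in $\partial\Omega\cap B$. The first point gives $r(z)=r(z)-r(q)\leq C\delta(z)$, and the second gives $\delta(z)\leq Cr(z)$. Thus $\delta\approx r$ on $\Omega\cap B'$ for some ball $B'=\set{\abs{z}<2T}\subset B$.

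  Let $V=\set{z:\abs{z}<T,\ \delta(z)<T}$. For $z\in\Omega\cap V$ and $0\leq t\leq T$, we have $\phi_t(z)\in B'$ and $r(\phi_t(z))=r(z)+t>0$. Hence $\phi_t(z)\in\Omega$ and $\delta_t\approx r+t\approx\delta+t$. The gradient bound holds because $\delta_t$ is a translate of the Lipschitz function $\delta$.
\end{proof}

\section{Proof of Main Theorem}
\label{sec:proof}

Pseudoconvexity enters only through the following result of \cite{Tak64}, which requires no boundary regularity.

\begin{thm}[Takeuchi]
  For every pseudoconvex domain $\Omega\subsetneq\mathbb{CP}^n$ there is a constant $E>0$ with $i\ddbar(-\log\delta)\geq E\omega$ as currents on $\Omega$.
\end{thm}

Let $\Omega$ be as in Theorem \ref{thm:main}, and on $\Omega$ set
\[
  u=-\log\delta,\qquad H=i\ddbar u\geq E\omega.
\]
We begin by estimating a single term of the sum in \eqref{eq:formula}.

\begin{lem}
\label{lem:weight}
  Let $V$ and $T$ be as in Lemma \ref{lem:translation}, and let $\chi\in C_0^\infty(V)$ be real. Define
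  \[
    \psi_\chi=\chi^2\int_0^Tw_t\,dt,\qquad w_t=\frac{\delta\cdot(\delta+t)}{\delta_t^3}
  \]
  on $\Omega\cap V$, and extend $\psi_\chi$ by zero to $\Omega$. Then $\psi_\chi$ is locally Lipschitz on $\Omega$, $0\leq\psi_\chi\leq C$, $\abs{\nabla\psi_\chi}\leq C/\delta$, and
  \begin{equation}
  \label{eq:local}
    i\ddbar\psi_\chi\geq c\left(\chi^2Q(\partial u)+Q(\partial\psi_\chi)\right)-CH.
  \end{equation}
\end{lem}

\begin{proof}
  The claims are trivial off $\supp\chi$, so we work on $\Omega\cap V$. By \eqref{eq:translation}, $w_t\approx\delta/(\delta+t)^2$. Since $\delta<T$, the substitution $t=s\delta$ gives
  \begin{gather}
  \label{eq:upper}
    \int_0^Tw_t\,dt\leq C\int_0^\infty\frac{ds}{(1+s)^2}=C,\\
  \label{eq:lower}
    \int_0^T\frac{t\delta}{(\delta+t)^2}\,w_t\,dt\geq c\int_0^1\frac{s\,ds}{(1+s)^4}=\frac{c}{12}.
  \end{gather}
  The function $w_t(z)$ is positive and locally Lipschitz on $(\Omega\cap V)\times[0,T]$, so $\psi_\chi$ is locally Lipschitz and may be differentiated once under the integral sign. By \eqref{eq:translation}, $\abs{\nabla\log w_t}\leq C/\delta$. As $\delta$ is bounded, it follows that $\abs{\nabla(\chi^2w_t)}\leq Cw_t/\delta$. The bounds on $\psi_\chi$ and $\nabla\psi_\chi$ now follow from \eqref{eq:upper}.

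  To estimate the hessian, write
  \[
    \log w_t=-u+\log(e^{-u}+t)+3\,u\circ\phi_t.
  \]
  The last term is plurisubharmonic because $\phi_t$ is holomorphic, and all three terms are admissible. Applying \eqref{eq:chain} to the middle term, we find
  \[
    i\ddbar\log w_t\geq-H-\frac{\delta}{\delta+t}H+\frac{t\delta}{(\delta+t)^2}Q(\partial u)\geq\frac{t\delta}{(\delta+t)^2}Q(\partial u)-2H.
  \]
  Now use \eqref{eq:cutoff} with $f=\log w_t$ and $\theta_t=\chi\,\partial\log w_t+2\partial\chi$. The fixed smooth form $2\chi\,i\ddbar\chi-2Q(\partial\chi)$ is bounded below by $-C\omega$, and $\omega\leq E^{-1}H$. Therefore
  \begin{equation}
  \label{eq:one_scale}
    i\ddbar(\chi^2w_t)\geq w_tQ(\theta_t)+\frac{t\delta}{(\delta+t)^2}\,w_t\,\chi^2Q(\partial u)-Cw_tH.
  \end{equation}
  We integrate this in $t$. Fubini's Theorem applies: after pairing with a positive test form, each term is the integral of a bounded Borel function of $(z,t)$ against a finite measure in $z$ that does not depend on $t$. By \eqref{eq:upper} and \eqref{eq:lower},
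  \[
    i\ddbar\psi_\chi\geq\int_0^Tw_tQ(\theta_t)\,dt+c\,\chi^2Q(\partial u)-CH.
  \]
  Finally, $\partial\psi_\chi=\int_0^T\chi w_t\theta_t\,dt$, so the Cauchy-Schwarz inequality gives
  \[
    Q(\partial\psi_\chi)\leq\left(\int_0^T\chi^2w_t\,dt\right)\int_0^Tw_tQ(\theta_t)\,dt\leq C\int_0^Tw_tQ(\theta_t)\,dt.
  \]
  The last two estimates prove \eqref{eq:local}.
\end{proof}

It remains to add the local weights and choose $\eps$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By compactness of $\partial\Omega$, there are finitely many neighborhoods $V_j$ as in Lemma \ref{lem:translation} and real functions $\chi_j\in C_0^\infty(V_j)$ with $\sum_j\chi_j^2\geq1$ on a neighborhood of $\partial\Omega$. On the rest of $\Omega$, $\abs{\nabla u}=1/\delta$ is bounded. Hence
  \[
    Q(\partial u)\leq\sum_j\chi_j^2Q(\partial u)+C\omega\leq\sum_j\chi_j^2Q(\partial u)+CH
  \]
  on all of $\Omega$. Let $\psi=\sum_j\psi_{\chi_j}$. Summing the estimates of Lemma \ref{lem:weight} and using \eqref{eq:sum}, we obtain a constant $K\geq1$ such that on $\Omega$
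  \begin{gather}
  \label{eq:size}
    0\leq\psi\leq K,\qquad\delta\abs{\nabla\psi}\leq K,\\
  \label{eq:global}
    i\ddbar\psi\geq K^{-1}\big(Q(\partial u)+Q(\partial\psi)\big)-KH.
  \end{gather}

  Choose any $0<\eps\leq\frac{1}{2K}$, and set $\eta=\frac{\eps}{2K}<1$ and $v=u+\eps\psi$. Since $\eps\leq1$, we have $Q(\partial v)\leq2(Q(\partial u)+Q(\partial\psi))$. Thus \eqref{eq:global} gives
  \begin{equation}
  \label{eq:self_bounded}
    i\ddbar v\geq(1-\eps K)H+\eta\,Q(\partial v)\geq\frac{E}{2}\,\omega+\eta\,Q(\partial v).
  \end{equation}
  In particular, the locally Lipschitz function $v$ is admissible. Define $\rho=-e^{-v}=-\delta e^{-\eps\psi}$ on $\Omega$ and $\rho=\delta$ elsewhere, so that $\Omega=\set{\rho<0}$. By \eqref{eq:chain} and \eqref{eq:self_bounded},
  \[
    i\ddbar(-(-\rho)^\eta)=\eta e^{-\eta v}\left(i\ddbar v-\eta\,Q(\partial v)\right)\geq\frac{\eta E}{2}(-\rho)^\eta\omega
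  \]
  on $\Omega$, which is the required estimate.

  We check that $\rho$ is a Lipschitz defining function. It is locally Lipschitz on $\Omega$, with
  \begin{equation}
  \label{eq:gradient}
    \nabla\rho=-e^{-\eps\psi}\left(\nabla\delta-\eps\delta\nabla\psi\right).
  \end{equation}
  By \eqref{eq:size}, both $\eps\psi$ and $\eps\delta\abs{\nabla\psi}$ lie in $[0,\frac12]$. Since $\abs{\nabla\delta}=1$, and $\rho=\delta$ off $\Omega$, we get
  \[
    \tfrac12e^{-1/2}\leq\abs{\nabla\rho}\leq\tfrac32\qquad\text{almost everywhere on }\mathbb{CP}^n.
  \]
  Now join any two points $p$ and $q$ by a shortest geodesic. If it misses $\partial\Omega$, the local Lipschitz bound gives $\abs{\rho(p)-\rho(q)}\leq\frac32\dist(p,q)$. If it meets $\partial\Omega$, then $\abs{\rho}\leq\delta$ gives $\abs{\rho(p)-\rho(q)}\leq\delta(p)+\delta(q)\leq\dist(p,q)$. Hence $\rho$ is Lipschitz on $\mathbb{CP}^n$.
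\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:close}]
  The construction above yields every $0<\eta\leq\frac{1}{4K^2}$. We have $0\leq1-e^{-\eps\psi}\leq\eps K$, so $\abs{\rho+\delta}\leq\eps K\delta$ on $\Omega$, and \eqref{eq:gradient} gives $\abs{\nabla(\rho+\delta)}\leq2\eps K$. Since $\eps=2K\eta$, we may take $M=4K^2$.
\end{proof}

\begin{rem}
  The geometry of $\mathbb{CP}^n$ was used only through Takeuchi's inequality. The same proof therefore applies to any relatively compact Lipschitz domain in a complete hermitian manifold, provided that $i\ddbar(-\log\delta)\geq E\omega$ on the domain for some $E>0$, where $\omega$ is the fundamental form of the metric.
\end{rem}

\end{document}
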